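\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}

\title{\textbf{Open sprays and approximation with parameters\\ in real algebraic geometry}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation and conventions}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\Reg}{\mathcal{R}}
\newcommand{\e}{\varepsilon}
\newcommand{\st}{\rightsquigarrow}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}

\begin{document}
\maketitle

\paragraph{Abstract.} Banecki and Kucharz characterized the nonsingular real algebraic varieties $Y$ such that every smooth map into $Y$ homotopic to a regular map is a $\C^\infty$ limit of regular maps. We weaken the hypotheses of their theorem and strengthen its conclusion. Their quasi-sprays need not be fiberwise submersions: it is enough that they be fiberwise open, or bracket generating. Their $\C^1$ test can be replaced by a $\C^0$ test with unramified initial maps. Under any of these conditions the regular maps are not only dense but homotopy dense on compact sets, so that approximation can be carried out continuously in arbitrary families. For malleable $Y$ we allow either interpolation modulo an arbitrary ideal or a noncompact source. In particular, the space of regular maps from any real algebraic variety to a malleable variety is homotopy equivalent to a union of path components of the space of continuous maps.

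\section{Introduction and main results}

Sprays, which originate in Gromov's work on the Oka principle \cite{Gr}, were brought into real algebraic geometry by Bochnak and Kucharz \cite{BoK2} in order to approximate smooth maps by regular ones. Banecki and Kucharz \cite{BK} then showed that suitable sprays are also necessary for such approximation. We examine how little has to be required of a spray, and how much approximation it yields.

Real algebraic varieties and regular maps are understood as in \cite{BK}. Thus every variety is isomorphic to an algebraic subset of some Euclidean space, and regular functions are quotients of polynomials whose denominators have no zeros on the variety \cite{BCR}. We fix embeddings $X\subset\R^l$ and $Y\subset\R^m$ as algebraic sets. We write $\Reg(X)$ for the ring of regular functions and $\Reg(X,Y)$ for the set of regular maps. Topological terms refer to the Euclidean topology, smooth means $\C^\infty$, and spaces of $\C^k$ maps carry the weak $\C^k$ topology. The collection of relatively compact open subsets of $Y$ is denoted by $\Omega(Y)$.

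\begin{definition}
Let $Y$ be a nonsingular real algebraic variety.
\begin{enumerate}
\item[(1)] (AP). We say that $Y$ has the \emph{approximation property} if, for every nonsingular $X$, each smooth map $f:X\to Y$ homotopic to a regular map $f_0$ is a $\C^\infty$ limit of regular maps.
\item[(2)] (AIP). We say that $Y$ has the \emph{approximation-interpolation property} if, in addition, the approximating maps can be chosen equal to $f_0$ on a nonsingular Zariski closed set $A\subset X$ whenever the homotopy is relative to $A$.
\item[(3)] ($\C^0$-AIP). We say that $Y$ has the \emph{$\C^0$-AIP} if the following holds for every variety $X$, Zariski closed $A\subset X$, compact $K\subset X$ and $f_0\in\Reg(X,Y)$. Each continuous map $K\to Y$ homotopic to $f_0|_K$ relative to $K\cap A$ is a uniform limit on $K$ of regular maps $X\to Y$ equal to $f_0$ on $A$.
\end{enumerate}
\end{definition}

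\begin{definition}
Let $Y$ be a nonsingular real algebraic variety and $V\subset Y$ an open set.
\begin{enumerate}
\item[(1)] (Quasi-spray). A \emph{quasi-spray over $V$} is a pair $(s,\tau)$, where $s:Y\times\R^n\to Y$ is regular, $\tau:V\to\R^n$ is smooth, and $s(y,\tau(y))=y$ for $y\in V$. We associate with it the smooth map
\[
\sigma:V\times\R^n\to Y,\qquad \sigma(y,v)=s(y,\tau(y)+v).
\]
If $V=Y$ and $\tau=0$, then $s$ is called a \emph{spray}.
\item[(2)] (Dominating). The quasi-spray is \emph{dominating} if $\sigma(y,\cdot)$ is a submersion at $0$ for all $y\in V$. A variety with a dominating spray is called \emph{malleable}.
\item[(3)] (Open). The quasi-spray is \emph{open} if, for all $y\in V$, the map $\sigma(y,\cdot)$ takes each neighborhood of $0$ onto a neighborhood of $y$.
\item[(4)] (Bracket generating). The quasi-spray is \emph{bracket generating} if the vector fields $\frac{\partial\sigma}{\partial v_i}(\cdot,0)$ and their iterated Lie brackets span $T_yY$ for all $y\in V$.
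\end{enumerate}
\end{definition}

Items (1) and (2) come from \cite{BoK2,BK}. The vector bundles allowed there can be taken trivial, by \cite[Lemma 2.2]{BoK2} and \cite[Lemma 3.1]{BK}. A dominating quasi-spray is both open and bracket generating. Neither converse holds, as the sprays $y+v^3$ on $\R$ and $(y_1+v_1,\,y_2+v_2,\,y_3+y_1v_2)$ on $\R^3$ show.

The main theorem of Banecki and Kucharz \cite[Theorem 1.3]{BK} says that the AP is equivalent to each of two conditions. The first is \emph{quasi-malleability}: there is a dominating quasi-spray over every $V\in\Omega(Y)$, with $n$ independent of $V$. The second is that every smooth $\varphi:Y\times\R\to Y$ with $\varphi(\cdot,0)=\mathrm{id}$ is a $\C^1$ limit of regular maps. They also prove that the AIP is equivalent to malleability and implies the $\C^0$-AIP \cite[Theorems 1.6 and 1.14]{BK}.

\begin{definition}
\begin{enumerate}
\item[(1)] (Homotopy dense set). A subset $R$ of a topological space $M$ is \emph{homotopy dense} if there is a continuous map $H:M\times[0,1]\to M$ with $H(\cdot,0)=\mathrm{id}$ and $H(M\times(0,1])\subset R$.
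\item[(2)] (Admissible set). Every compact set $K\subset X$ is \emph{$0$-admissible}. For $1\le k\le\infty$, it is \emph{$k$-admissible} if it is a smooth submanifold of $\R^l$, possibly with boundary.
\end{enumerate}
\end{definition}

Homotopy density expresses approximation with parameters. Suppose that $F:P\to M$ is a continuous family over a metrizable space, with values in $R$ on a closed set $Q$. Choose a small continuous $\delta\ge0$ with zero set $Q$. Then $p\mapsto H(F(p),\delta(p))$ is a family in $R$ which approximates $F$ and equals $F$ on $Q$.

Our main result is the following.

\begin{theorem}[Characterizations of the AP]\label{main}
Let $Y$ be a nonsingular real algebraic variety. Then the conditions below are equivalent.
\begin{enumerate}
\item[(a)] $Y$ has the AP.
\item[(b)] For every compact $L\subset Y$, each smooth map $\varphi:Y\times\R\to Y$ with $\varphi(\cdot,0)=\mathrm{id}$ is a $\C^0$ limit of regular maps $g:Y\times\R\to Y$ such that $g(\cdot,0)$ has no critical point in $L$.
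\item[(c)] There is an open quasi-spray over every $V\in\Omega(Y)$.
\item[(d)] There is a bracket generating quasi-spray over every $V\in\Omega(Y)$.
\item[(e)] Let $X$ be any real algebraic variety, $0\le k\le\infty$, and $K\subset X$ a $k$-admissible set. Then the restrictions to $K$ of the regular maps $X\to Y$ are homotopy dense in the space of all $\C^k$ maps $K\to Y$ homotopic to such a restriction.
\end{enumerate}
\end{theorem}

Condition (b) requires no derivative of $g$ to be close to that of $\varphi$. Condition (c) does not involve the derivative of $\sigma$, and $\sigma(y,\cdot)$ need not even have a continuous local section. This gives a Zariski local sufficient condition for the AP which asks less than malleability.

\begin{corollary}[Sprays that do not dominate]\label{cor}
Let $Y$ be a nonsingular real algebraic variety. If $Y$ is covered by Zariski open subsets admitting open sprays, or if $Y$ admits a bracket generating spray, then $Y$ has the $\C^0$-AIP. The $\C^0$-AIP in turn implies the AP.
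\end{corollary}

We next add interpolation. Fix $f_0\in\Reg(X,Y)$, an ideal $I\subset\Reg(X)$ with zero set $A$, and a $k$-admissible set $K\subset X$. Let $\bar I$ be the closure of $I|_K$ in $\C^k(K)$. Reading congruences coordinatewise, set
\begin{align*}
\Reg_I&=\{g|_K:\ g\in\Reg(X,Y),\ g\equiv f_0 \bmod I\},\\
\C_I&=\{f\in\C^k(K,Y):\ f\equiv f_0\bmod\bar I,\ f\text{ is homotopic rel }K\cap A\text{ to a map in }\Reg_I\}.
\end{align*}
Every limit of maps in $\Reg_I$ satisfies both conditions defining $\C_I$, so neither can be relaxed.

\begin{theorem}[Interpolation modulo an ideal]\label{ideal}
Let $Y$ be a nonsingular real algebraic variety.
\begin{enumerate}
\item[(1)] If $Y$ has the AP and $\dim_\R\Reg(X)/I<\infty$, then $\Reg_I$ is homotopy dense in $\C_I$.
\item[(2)] $Y$ is malleable if and only if $\Reg_I$ is homotopy dense in $\C_I$ for all $X$, $f_0$, $I$, $k$ and $K$.
\end{enumerate}
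\end{theorem}

Part (1) allows jets to be kept fixed on a finite set. Part (2) covers jets along subvarieties, and needs neither the nonsingularity nor the faithfulness of $A$ assumed in \cite[Theorems 1.6 and 5.1]{BK}.

The restriction to compact sets can be removed in many cases.

\begin{theorem}[Spaces of regular maps]\label{global}
Let $Y$ be a nonsingular real algebraic variety with the AP. Let $0\le k\le\infty$, and let $X$ be a real algebraic variety, nonsingular if $k>0$. Assume that $X$ is compact, or $Y$ is compact, or $Y$ is malleable. Then $\Reg(X,Y)$ is homotopy dense in the space of all $\C^k$ maps $X\to Y$ homotopic to regular maps. In particular, its inclusion into that space is a homotopy equivalence.
\end{theorem}

The closest earlier result is due to Kucharz \cite[Theorems 1.2 and 2.5]{Ku}, who extended a theorem on Grassmannians from \cite{BoK1}. He obtained a weak homotopy equivalence for $k=0$, compact semialgebraic sources, and uniformly retract rational targets. By Banecki's theorem \cite{Ba2}, these targets include all nonsingular retract rational varieties. Kucharz's proof rests on the relative Stone--Weierstrass theorem of \cite{Ba1}, which characterizes uniformly retract rational varieties and fails for some malleable ones \cite[Section 6]{Ba1}. Theorem \ref{global} applies to every malleable target, for instance to every homogeneous space of a linear real algebraic group \cite[Proposition 2.8]{BoK2}.

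The properties discussed so far are related as follows:
\[
\text{AIP}\iff\text{dominating spray}\ \Longrightarrow\ \text{open spray}\ \Longrightarrow\ \C^0\text{-AIP}\ \Longrightarrow\ \text{AP}.
\]
We do not settle the question, raised in \cite{BK}, whether the AP implies the AIP. Any variety onto which $\R^d$ is mapped by a regular diffeomorphism has the AP, so a positive answer would have to produce a spray from a unirational parametrization. The analogous problem for complex varieties is open; see \cite{KM}. We also do not know whether the condition on critical points in Theorem \ref{main}(b) can be dropped.

Section \ref{s2} collects topological tools. Section \ref{s3} treats condition (b), and Section \ref{s4} treats conditions (c) and (d). Theorems \ref{main} and \ref{ideal} and Corollary \ref{cor} are proved in Section \ref{s5}, and Theorem \ref{global} in Section \ref{s6}. The method of following a homotopy by small steps of a spray is taken from \cite{Gr,BoK2,BK}. The implication (a)$\Rightarrow$(e) is a real algebraic analogue of Forstneri\v c's theorem that the basic Oka property implies the parametric one \cite{Fo}. The use of conjugated flows for (d) comes from control theory \cite{Su,AC}.

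\section{Topological tools}\label{s2}

\begin{notation}
From now on $Y$ is nonsingular of dimension $d\ge1$, the case $d=0$ being trivial. We fix a smooth retraction $\rho$ of an open neighborhood of $Y$ in $\R^m$ onto $Y$. For $L\subset Y$ we put $\triangle_L=\{(y,y):y\in L\}$.

We use the following consequence of partitions of unity without comment. Suppose that a requirement on a positive number depends on a point of a metrizable space, is inherited by smaller positive numbers, and can be met by a constant near each point. Then it can be met by a positive continuous function.
\end{notation}

The first lemma is a variant of \cite[Lemmas 2.3 and 2.4]{BK}.

\begin{lemma}\label{solve}
Let $V\subset Y$ be open, and let $s:Y\times\R^n\to Y$ and $\tau:V\to\R^n$ be smooth. Assume that $s(y,\cdot)$ is a submersion at $\tau(y)$ for all $y\in V$, and put $G(y)=s(y,\tau(y))$. Then there are an open neighborhood $W\subset V\times Y$ of the graph of $G$ and a smooth map $\xi:W\to\R^n$ such that
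\[
s(y,\xi(y,z))=z,\qquad \xi(y,G(y))=\tau(y).
\]
\end{lemma}
\begin{proof}
Let $E_y\subset\R^n$ be the orthogonal complement of the kernel of the derivative of $s(y,\cdot)$ at $\tau(y)$. These spaces form a smooth vector bundle $E$ over $V$. The map $E\to V\times Y$, $(y,v)\mapsto(y,s(y,\tau(y)+v))$, is a local diffeomorphism along the zero section, and takes the zero section diffeomorphically onto the graph of $G$. Hence it restricts to a diffeomorphism between neighborhoods of these submanifolds \cite[(12.7)]{BJ}. If $(y,z)\mapsto(y,v(y,z))$ is the inverse, take $\xi(y,z)=\tau(y)+v(y,z)$.
\end{proof}

\begin{definition}
A \emph{solving pair over} $L\subset Y$ consists of a regular map $s:Y\times\R^n\to Y$ and a smooth map $\xi:W\to\R^n$, defined on an open neighborhood $W$ of $\triangle_L$ in $Y\times Y$, such that $s(y,\xi(y,z))=z$ on $W$.
\end{definition}

By Lemma \ref{solve}, a malleable variety $Y$ has a solving pair over $Y$ with $\xi(y,y)=0$.

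\begin{lemma}\label{brouwer}
Let $C\subset O\subset Y$, with $C$ compact and $O$ open. There is an $\e>0$ such that $C\subset G(O)$ for every continuous $G:O\to Y$ satisfying $|G(y)-y|<\e$ on $O$. If such a $G$ is a local homeomorphism, then each point of $C$ has exactly one preimage, and $G^{-1}:C\to O$ is continuous.
\end{lemma}
\begin{proof}
By compactness we may assume that $C=\bar B_1$, where $B_r$ is the open ball of radius $r$ about $0$ in a chart $\R^d\subset O$. For small $\e$ we have $G^{-1}(B_4)\subset B_5$, and $G$ displaces the points of $\bar B_5$ by less than $1$ in the chart. If a continuous map $u:\bar B_2\to\R^d$ displaces points by less than $1$, then it attains each $c\in\bar B_1$, by Brouwer's theorem applied to $x\mapsto c+x-u(x)$. This proves the first assertion.

If $G$ is a local homeomorphism, then the proper map $G^{-1}(B_4)\to B_4$ is a covering, necessarily trivial. Each of its continuous sections displaces points by less than $1$, and so attains $0$. Distinct sheets are disjoint, so there is only one.
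\end{proof}

The next two facts are of a kind familiar in infinite-dimensional topology; compare \cite{To}.

\begin{lemma}\label{linear}
A dense linear subspace $R$ of a Fr\'echet space $M$ is homotopy dense.
\end{lemma}
\begin{proof}
Choose a compatible metric with convex balls. The open sets $\{(\eta,\delta):\dist(\eta,p)<\delta\}$, for $p\in R$, cover $M\times(0,1]$. Let $(\mu_p)$ be a subordinate locally finite partition of unity. Put $H(\eta,\delta)=\sum_p\mu_p(\eta,\delta)p\in R$. Then $\dist(H(\eta,\delta),\eta)<\delta$, so $H(\eta,0)=\eta$ extends $H$ continuously.
\end{proof}

\begin{lemma}\label{local}
Let $R$ be a subset of a separable metrizable space $M$. Assume that every point of $M$ has an open neighborhood $U$ with a continuous map $\Lambda:U\times[0,1]\to M$ such that $\Lambda(f,0)=f$ and $\Lambda(U\times(0,1])\subset R$. Then $R$ is homotopy dense in $M$.
\end{lemma}
\begin{proof}
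Choose a sequence of such pairs $(U_j,\Lambda_j)$ and a partition of unity $(\chi_j)$ on $M$ whose supports are locally finite and satisfy $\supp\chi_j\subset U_j$. Put $G_0(f,\delta)=f$ and
\[
G_j(f,\delta)=\begin{cases}
\Lambda_j(G_{j-1}(f,\delta),\chi_j(f)\delta)&\text{if }G_{j-1}(f,\delta)\in U_j,\\
G_{j-1}(f,\delta)&\text{if }f\notin\supp\chi_j.
\end{cases}
\]
The two formulas agree where both apply. By induction, $G_j$ is defined and continuous on an open neighborhood of $M\times\{0\}$, and $G_j(f,0)=f$. Locally on $M$, the maps $G_j$ and their domains are eventually independent of $j$. They therefore define a continuous map $G$ on an open neighborhood $D$ of $M\times\{0\}$.

If $\delta>0$ and $j$ is the last index with $\chi_j(f)>0$, then $G(f,\delta)=G_j(f,\delta)\in R$. Choose a continuous $\delta:M\to(0,1]$ with $\{f\}\times[0,\delta(f)]\subset D$, and set $H(f,t)=G(f,t\delta(f))$.
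\end{proof}

\section{Uniform approximation and solving pairs}\label{s3}

A regular map that is only uniformly close to a dominating smooth spray need not dominate. We recover domination by composing the map with itself at generic parameters.

\begin{proposition}\label{uniform}
If $Y$ satisfies condition (b) of Theorem \ref{main}, then it has a solving pair over every compact set.
\end{proposition}
\begin{proof}
Fix $r>0$, and put $L_j=\{y\in Y:|y|\le r+j\}$ and $O=\{y\in Y:|y|<r+1\}$. We construct a solving pair over $L_0$.

By \cite[Lemma 2.8]{BK}, there are smooth maps $\varphi^i:Y\times\R\to Y$ with $\varphi^i(\cdot,0)=\mathrm{id}$ such that
\[
\sigma^*(y,v)=\bigl(\varphi^n(\cdot,v_n)\circ\dots\circ\varphi^1(\cdot,v_1)\bigr)(y)
\]
is a submersion in $v$ at $v=0$ for all $y$. Lemma \ref{solve} gives a smooth map $\xi^*$ near $\triangle_Y$ with $\sigma^*(y,\xi^*(y,z))=z$. Apply (b), with the compact set $L_3$, to each $\varphi^i$. Composing the approximations, we see that $\sigma^*$ is a $\C^0$ limit of regular maps $s:Y\times\R^n\to Y$ for which $s(\cdot,0)$ has no critical point in $L_2$.

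\medskip\noindent\emph{Step 1. Every continuous map $L_0\to Y$ homotopic to the inclusion is a uniform limit of regular maps $Y\to Y$.}
A fine subdivision of the homotopy gives maps $F_0,\dots,F_N$, beginning with the inclusion and ending with the given map, such that $F_j=\sigma^*(F_{j-1},\eta_j)$ with $\eta_j=\xi^*(F_{j-1},F_j)$. Each $\eta_j$ is a uniform limit of polynomial maps, and $\sigma^*$ is a $\C^0$ limit of regular maps. The claim follows by induction on $j$.

\medskip\noindent\emph{Step 2. Choice of $s$.}
Take $\e<1$ as in Lemma \ref{brouwer} for $L_0\subset O$. Decrease it so that all continuous maps $L_0\to Y$ within $\e$ of the inclusion are homotopic to it. Choose $s$ as above so close to $\sigma^*$ that, for all $y\in L_2$,
\begin{enumerate}
\item[(i)] $|s(y,0)-y|<\e/(d+1)$;
\item[(ii)] the image of $s(y,\cdot)$ has nonempty interior.
\end{enumerate}
To obtain (ii), cover $L_2$ by finitely many relatively compact open sets $B$ such that $\xi^*$ is defined on $\bar B\times\bar B$. For $y\in B$, the map $z\mapsto s(y,\xi^*(y,z))$ is close to the identity on $B$, uniformly in $y$. Now apply Lemma \ref{brouwer} to a closed ball in $B$.

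By (ii) and Sard's theorem, for each $y\in L_2$ the critical points of $s(y,\cdot)$ form a proper algebraic subset of $\R^n$.

\medskip\noindent\emph{Step 3. Generic composition.}
For $y_0\in Y$ and $a=(a_1,\dots,a_{d+1})\in(\R^n)^{d+1}$, put
\[
y_j=s(y_{j-1},a_j),\qquad S(y_0,a)=y_{d+1}.
\]
Consider the semialgebraic set of all $(y_0,a)$ such that, for every $j$, we have $y_{j-1}\in L_2$ and $a_j$ is critical for $s(y_{j-1},\cdot)$. Choosing $y_0,a_1,\dots,a_{d+1}$ in turn, we see that its dimension is at most
\[
d+(d+1)(n-1)<(d+1)n.
\]
Hence there are arbitrarily small $a$ outside its projection to $(\R^n)^{d+1}$. Fix one so small that each $s(\cdot,a_j)$ has no critical point in $L_2$ and displaces the points of $L_2$ by less than $\e/(d+1)$.

If $y_0\in O$, then all $y_j$ lie in $L_2$. Thus $G=S(\cdot,a)|_O$ is a local diffeomorphism within $\e$ of the inclusion. Moreover, for some $j$ the map $s(y_{j-1},\cdot)$ is a submersion at $a_j$. The subsequent maps $s(\cdot,a_i)$ are local diffeomorphisms at $y_{i-1}$, so $S(y_0,\cdot)$ is a submersion at $a$. By Lemma \ref{solve}, there is a smooth map $\xi'$ on an open neighborhood $W'$ of the graph of $G$ with $S(y,\xi'(y,z))=z$.

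\medskip\noindent\emph{Step 4. Return to the diagonal.}
By the choice of $\e$, the map $G^{-1}:L_0\to O$ is continuous and homotopic in $Y$ to the inclusion. The points $(G^{-1}(y),y)$ form a compact subset of $W'$. Step 1 therefore gives a regular map $h:Y\to Y$ with $(h(y),y)\in W'$ for all $y\in L_0$. The maps
\[
(y,v)\mapsto S(h(y),v),\qquad (y,z)\mapsto\xi'(h(y),z)
\]
form a solving pair over $L_0$.
\end{proof}

\section{Open and bracket generating quasi-sprays}\label{s4}

Fix a quasi-spray $(s,\tau)$ over an open set $V\subset Y$, with associated map $\sigma$.

\begin{definition}
Let $P$ be a compact metrizable space, $Q\subset P$ a closed set, and $f,g:P\to V$ continuous maps.
\begin{enumerate}
\item[(1)] (Modification). A \emph{modification of $f$ rel $Q$} is the last term of a finite sequence of maps $P\to V$ of the form
\[
F_0=f,\qquad F_j=\sigma(F_{j-1},u_j),
\]
where the \emph{controls} $u_j:P\to\R^n$ are continuous and vanish on $Q$. We write $f\st g$ rel $Q$ if $g$ is a uniform limit of such modifications.
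\item[(2)] (Mobile point). A point of $V$ is \emph{mobile} if it has a compact neighborhood $B\subset V$ such that the projections $B\times B\to B$ satisfy $\mathrm{pr}_1\st\mathrm{pr}_2$ rel $\triangle_B$.
\end{enumerate}
\end{definition}

The relation $f\st g$ is preserved under pullback by continuous maps of pairs $(P',Q')\to(P,Q)$, and under limits of $g$ in $\C^0(P,V)$. It is also transitive, because a fixed sequence of controls which applies to $g$ applies to all nearby maps and acts on them continuously. The mobile points form an open set $V^\circ$. It may be empty, as it is for the spray $y+v^2$ on $\R$.

\begin{lemma}\label{frag}
Let $F:P\times[0,1]\to V$ be a homotopy relative to $Q$ which maps $\overline{P\setminus Q}\times[0,1]$ into $V^\circ$. Then $F(\cdot,0)\st F(\cdot,1)$ rel $Q$.
\end{lemma}
\begin{proof}
Controls on $\overline{P\setminus Q}$ that vanish on $Q$ extend by zero to $P$. So we may assume that $F$ has values in $V^\circ$. After subdividing $[0,1]$, we may also assume that there is a partition of unity $\chi_1,\dots,\chi_r$ on $P$ with $F(\supp\chi_i\times[0,1])\subset B_i$, where $B_i$ is as in the definition of a mobile point. Put
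\[
h_i(p)=F(p,\chi_1(p)+\dots+\chi_i(p)),\qquad 0\le i\le r.
\]
Pull back the controls from $B_i\times B_i$ to $\supp\chi_i$ by $(h_{i-1},h_i)$. The resulting controls vanish on $Q$ and wherever $\chi_i=0$, so they extend by zero. Hence $h_{i-1}\st h_i$ rel $Q$, and transitivity finishes the proof.
\end{proof}

\begin{proposition}\label{open}
If the quasi-spray is open, then $V^\circ=V$.
\end{proposition}

The idea is as follows. Along a suitable piece of $V\setminus V^\circ$, semialgebraic geometry provides controls that realize small translations exactly. At nearby points these controls make an error that is small compared with the distance to $V\setminus V^\circ$. Such an error can be cancelled in advance by a motion inside $V^\circ$.

\begin{proof}
Suppose that $Z=V\setminus V^\circ$ is nonempty. Choose a semialgebraic open set $O\subset V$ meeting $Z$ which is identified, by a Nash diffeomorphism, with an open subset of $\R^d$. Let $e_1,\dots,e_d$ be the standard basis. Let $\Sigma$ be the set of all $(y,w)\in O\times\R^n$ such that $s(y,w)=y$ and $s(y,\cdot)$ takes neighborhoods of $w$ onto neighborhoods of $y$. By the Tarski--Seidenberg theorem, $\Sigma$ is semialgebraic. The smooth map $\gamma(y)=(y,\tau(y))$ takes $O$ into $\Sigma$.

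\medskip\noindent\emph{Step 1. Selection of controls.}
For $q=(y,w)\in\Sigma$ and $y+\lambda e_i\in O$, consider the equation
\begin{equation}\label{eq:tr}
s(y,w+v)=y+\lambda e_i.
\end{equation}
Whenever it is solvable, let $v_i(q,\lambda)$ be a solution of least norm, chosen semialgebraically \cite[Chapter 6, (1.2)]{vdD}. By openness, $v_i(q,\lambda)$ is defined for small $|\lambda|$ and tends to $v_i(q,0)=0$ as $\lambda\to0$. A semialgebraic function of one variable has finitely many discontinuities. Hence there is a semialgebraic $\beta:\Sigma\to(0,\infty)$ such that all $v_i(q,\cdot)$ are defined and continuous on $[-\beta(q),\beta(q)]$.

Let $\Gamma$ be the graph of $(v_1,\dots,v_d)$ over $\{(q,\lambda):|\lambda|\le\beta(q)\}$. By Hardt's triviality theorem \cite[Theorem 9.3.2]{BCR} and stratification, $\Sigma$ is a finite disjoint union of Nash submanifolds $S$ over which $\Gamma\to\Sigma$ is trivial and $\beta$ is continuous. The fibers are compact, so $\Gamma\to\Sigma$ is proper over each $S$. It follows that the $v_i$ are continuous on $\{(q,\lambda):q\in S,\ |\lambda|\le\beta(q)\}$.

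The finitely many locally closed sets $Z\cap\gamma^{-1}(S)$ cover $Z\cap O$. One of them is somewhere dense in $Z\cap O$, and therefore has an interior point $z_0$ relative to $Z$. Fix the corresponding $S$. Let $\pi$ be a smooth retraction of a neighborhood of $\gamma(z_0)$ in $\R^{d+n}$ onto a neighborhood of $\gamma(z_0)$ in $S$.

\medskip\noindent\emph{Step 2. The error estimate.}
For $q=(y,w)$ in a small closed ball $N$ about $\gamma(z_0)$ and for small $v$, the map
\[
D(q,v)=s(y,w+v)-s(y,w)\in\R^d
\]
is defined and smooth. Since $D(q,0)=0$, there is a constant $c$ with
\begin{equation}\label{eq:lip}
|D(q,v)-D(q',v)|\le c\,|v|\,|q-q'|\qquad(q,q'\in N).
\end{equation}
Let $B\subset B'\subset O$ be the closed balls about $z_0$ of radii $r$ and $2r$. Take $r$ so small that $\gamma$ and $\pi\gamma$ map $B'$ into $N$ and agree on $Z\cap B'$. For $y\in B$ put $\delta(y)=\dist(y,Z\cap B')\le r$. As $\pi\gamma-\gamma$ is Lipschitz on $B'$, we have $|\pi\gamma(y)-\gamma(y)|\le c'\delta(y)$ for some constant $c'$.

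Fix $i$. For small $\e\le r$, the control
\[
u(y,\lambda)=v_i(\pi\gamma(y),\lambda)
\]
is continuous on $P=B\times[-\e,\e]$ and vanishes for $\lambda=0$. In particular, it is uniformly small when $\e$ is small. By \eqref{eq:tr} we have $D(\pi\gamma(y),u)=\lambda e_i$, whereas $D(\gamma(x),u)=\sigma(x,u)-x$ for $x\in B'$. By \eqref{eq:lip}, we can decrease $\e$ so that, for all $(y,\lambda)\in P$, the map
\[
\Theta:B'\to\R^d,\qquad \Theta(x)=y+\lambda e_i-D(\gamma(x),u(y,\lambda)),
\]
is $\frac12$-Lipschitz and satisfies $|\Theta(y)-y|\le\delta(y)/4$.

Thus $\Theta$ maps the closed ball of radius $\delta(y)/2$ about $y$ into itself. It has a fixed point $h(y,\lambda)$ in this ball, and no other in $B'$. The map $h:P\to B'$ has closed graph, so it is continuous. It satisfies
\begin{equation}\label{eq:h}
\sigma(h(y,\lambda),u(y,\lambda))=y+\lambda e_i,\qquad |h(y,\lambda)-y|\le\tfrac12\delta(y),\qquad h(y,0)=y.
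\end{equation}

\medskip\noindent\emph{Step 3. Cancelling the error.}
Let $\chi_\nu:\R\to[0,1]$ be continuous, equal to $0$ on $(-\infty,1/\nu]$ and to $1$ on $[2/\nu,\infty)$. Put
\[
h_\nu(y,\lambda)=y+\chi_\nu(\delta(y))\,(h(y,\lambda)-y).
\]
By \eqref{eq:h}, $h_\nu\to h$ uniformly. The linear homotopy from the projection $\mathrm{pr}:P\to B$ to $h_\nu$ is stationary where $\lambda=0$ or $\delta(y)\le1/\nu$. Where $\delta(y)\ge1/\nu$, it stays in $B'\setminus Z\subset V^\circ$. Lemma \ref{frag} gives $\mathrm{pr}\st h_\nu$, and hence $\mathrm{pr}\st h$, rel $B\times\{0\}$. One more modification, with control $u$, yields
\[
\mathrm{pr}\st\bigl((y,\lambda)\mapsto y+\lambda e_i\bigr)\quad\text{rel }B\times\{0\}.
\]

This holds for each $i$. Let $C$ be a small closed cube centered at $z_0$. Define $p_i:C\times C\to C$ by $p_i(y,z)=(z_1,\dots,z_i,y_{i+1},\dots,y_d)$. Pulling back by $(y,z)\mapsto(p_{i-1}(y,z),z_i-y_i)$, we get $p_{i-1}\st p_i$ rel $\triangle_C$. Therefore $z_0$ is mobile, a contradiction.
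\end{proof}

\begin{proposition}\label{bracket}
If the quasi-spray is bracket generating, then $V^\circ=V$.
\end{proposition}
\begin{proof}
Call a complete vector field on $V$ \emph{good} if its flow $\theta_t$ satisfies $\mathrm{pr}\st((y,t)\mapsto\theta_t(y))$ rel $L\times\{0\}$ on every compact set $L\times[-b,b]\subset V\times\R$. Fix $y_0\in V$ and a smooth function $\chi$ with compact support in $V$, equal to $1$ near $y_0$. Put $\zeta_i=\chi\frac{\partial\sigma}{\partial v_i}(\cdot,0)$, and let $\theta^i_t$ be its flow.

Let $e_i$ now denote the $i$th basis vector of $\R^n$. For small $|t|$, the map $\psi_t(y)=\sigma(y,t\chi(y)e_i)$ takes $V$ into $V$. It is the identity off $\supp\chi$ and differs from $\theta^i_t$ by $O(t^2)$ uniformly. By the usual error estimate for Euler's method, the $N$th iterate of $\psi_{t/N}$ tends to $\theta^i_t$, uniformly for bounded $t$. These iterates are modifications of $\mathrm{pr}$ rel $\{t=0\}$, so $\zeta_i$ is good.

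Next let $\theta=\theta^{i_1}_{c_1}\circ\dots\circ\theta^{i_r}_{c_r}$, and let $\theta^{[\mu]}$ be obtained by replacing each $c_j$ with $\mu c_j$. With $\mu=\min(1,\nu|t|)$, pullback and transitivity give
\[
\mathrm{pr}\st\Bigl((y,t)\mapsto\bigl(\theta^{[\mu]}\circ\theta^i_t\circ(\theta^{[\mu]})^{-1}\bigr)(y)\Bigr)\quad\text{rel }\{t=0\}.
\]
As $\nu\to\infty$, the right side tends uniformly to $\theta\circ\theta^i_t\circ\theta^{-1}$. Indeed, the two agree for $|t|\ge1/\nu$, and both are close to the identity for $|t|\le1/\nu$. Hence $\theta_*\zeta_i$ is good.

Differentiating in $c_1,\dots,c_r$ at $0$ shows that the span of the vectors $(\theta_*\zeta_i)(y_0)$ contains the values at $y_0$ of all iterated brackets of the $\zeta_i$. So there are $d$ good fields forming a basis at $y_0$. Let $\Psi(y,t_1,\dots,t_d)$ be the composite of their flows. By the implicit function theorem, there are a compact neighborhood $B$ of $y_0$ and a continuous map $t:B\times B\to\R^d$, vanishing on $\triangle_B$, with $\Psi(y,t(y,z))=z$. By pullback and transitivity, $y_0$ is mobile.
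\end{proof}

\begin{proposition}\label{toB}
Assume that over every $V\in\Omega(Y)$ there is a quasi-spray with $V^\circ=V$. Then $Y$ satisfies condition (b) of Theorem \ref{main}.
\end{proposition}
\begin{proof}
Let $\varphi$ and $L$ be as in (b). Since $L$ may be enlarged, it suffices to approximate $\varphi$ on $P=L\times[-b,b]$, where $b>0$ is arbitrary. Choose $V\in\Omega(Y)$ containing $\varphi(P)$. Lemma \ref{frag}, applied to the homotopy $((y,t),\mu)\mapsto\varphi(y,\mu t)$, gives a modification $F_N$ of $\mathrm{pr}$ rel $L\times\{0\}$ which is close to $\varphi$.

We may take its controls $u_j$ to be polynomial maps vanishing for $t=0$: approximate them by polynomials and subtract the values at $t=0$. The maps $F_j$ are then defined and smooth near $P$, and $F_j(y,0)=y$. Let $\tilde\tau$ be a polynomial map close to $\tau$ in $\C^1(V,\R^n)$. The maps
\[
g_0(y,t)=y,\qquad g_j=s(g_{j-1},\tilde\tau(g_{j-1})+u_j)
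\]
are regular on $Y\times\R$, and on $P$ they are close to the $F_j$ together with their first derivatives. Thus $g_N$ is uniformly close to $\varphi$ on $P$, and $g_N(\cdot,0)$ has no critical point in $L$.
\end{proof}

\section{Approximation and interpolation with parameters}\label{s5}

Let $X$, $f_0$, $I$, $A$, $k$ and $K$ be as in the introduction. Regular functions are dense in $\C^k(K)$, so $\bar I$ is an ideal. Likewise, the uniform closure of $I|_K$ is a closed ideal of $\C^0(K)$. It therefore consists of all continuous functions vanishing on $K\cap A$.

Congruences are preserved by composition, in two senses.
\begin{itemize}
\item If $\C^k$ maps $a,b$ on $K$ are congruent modulo $\bar I$, and $\Phi$ is smooth near $a(K)\cup b(K)$, then $\Phi(a)\equiv\Phi(b)\bmod\bar I$. To see this, extend $\Phi$ from a neighborhood of this compact set to the ambient Euclidean space, and write $\Phi(a)-\Phi(b)=\sum_i\Phi_i(a,b)(a_i-b_i)$ with smooth $\Phi_i$.
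\item If regular maps $a,b$ from $X$ to an algebraic set are congruent modulo $I$, and $\Phi$ is regular on that set, then $\Phi(a)\equiv\Phi(b)\bmod I$. This is clear for polynomials, and denominators pull back to units.
\end{itemize}

\begin{theorem}\label{param}
Assume that $Y$ is malleable, or that $Y$ has a solving pair over every compact set and $\dim_\R\Reg(X)/I<\infty$. Then $\Reg_I$ is homotopy dense in $\C_I$.
\end{theorem}
\begin{proof}
We verify the hypothesis of Lemma \ref{local} at a given $f\in\C_I$. Let $F:K\times[0,1]\to Y$ be a homotopy relative to $K\cap A$ from an element of $\Reg_I$ to $f$. Let $L\subset Y$ be a compact set containing $f_0(K)$ and the image of $F$.

\medskip\noindent\emph{Step 1. There are a solving pair $(s,\xi)$ over $L$ and a regular map $w:X\to\R^n$ such that}
\begin{equation}\label{eq:w}
s(f_0,w)\equiv f_0\bmod I,\qquad \xi(f_0,f_0)\equiv w\bmod\bar I.
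\end{equation}
If $Y$ is malleable, choose the pair with $\xi(y,y)=0$ and take $w=0$.

In the other case, $\Reg(X)/I$ is Artinian. The maximal ideals of $\Reg(X)$ are the ideals of points, so $A$ is finite and $\sqrt I$ is the ideal of $A$. Let $J\subset\Reg(Y)$ be the ideal of $f_0(A)$. Then $f_0^*(J^N)\subset I$ for some $N$.

Take a solving pair over $L\cup f_0(A)$, and put $\tau(y)=\xi(y,y)$ on an open neighborhood $V$ of this set. Choose a polynomial map $\tilde\tau$ such that $\tau-\tilde\tau$ vanishes to order $N$ on $f_0(A)$. The regular map $s(y,\tilde\tau(y))-y$ then vanishes there to order $N$ as well. Since $Y$ is nonsingular, its components lie in $J^N$, and those of $\tau-\tilde\tau$ lie in $J^N\C^\infty(V)$. So $w=\tilde\tau\circ f_0$ satisfies \eqref{eq:w}.

By \eqref{eq:w}, we have
\begin{equation}\label{eq:closed}
s(g,w+p)\in\Reg_I\quad\text{if }g\in\Reg_I\text{ and the components of }p\text{ lie in }I|_K.
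\end{equation}
Let $W$ be the domain of $\xi$.

\medskip\noindent\emph{Step 2. There is a $g\in\Reg_I$ with $(g,f)(K)\subset W$.}
A fine subdivision of the homotopy gives maps $F_0\in\Reg_I,F_1,\dots,F_r=f$ with $(F_{j-1},F_j)(K)\subset W$. Then
\[
F_j=s(F_{j-1},w+\eta_j),\qquad \eta_j=\xi(F_{j-1},F_j)-w.
\]
All $F_j$ equal $f_0$ on $K\cap A$, so $\eta_j$ vanishes there by \eqref{eq:w}. Its components are thus uniform limits of elements of $I|_K$. By \eqref{eq:closed} and induction, each $F_j$ is a uniform limit of elements of $\Reg_I$. Take $g$ uniformly close to $f$.

\medskip\noindent\emph{Step 3. The local homotopy.}
Lemma \ref{linear}, applied to $I|_K\subset\bar I$, gives a homotopy $T$ on $\bar I$. We apply it componentwise. On the open neighborhood $U=\{h\in\C_I:(g,h)(K)\subset W\}$ of $f$, we have $\xi(g,h)\equiv\xi(f_0,f_0)\equiv w\bmod\bar I$. Hence
\[
\Lambda(h,\delta)=s\bigl(g,\ w+T(\xi(g,h)-w,\delta)\bigr)
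\]
is defined, and it is continuous in the $\C^k$ topology. We have $\Lambda(h,0)=h$. For $\delta>0$, \eqref{eq:closed} gives $\Lambda(h,\delta)\in\Reg_I$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
If (a) holds, then there is a dominating quasi-spray over every $V\in\Omega(Y)$, by \cite[Theorem 1.3 and Lemma 3.1]{BK}. This gives (c) and (d). Each of these implies (b), by Propositions \ref{open}, \ref{bracket} and \ref{toB}. Proposition \ref{uniform} and Theorem \ref{param}, with $I=\Reg(X)$, show that (b) implies (e). Finally, (e) with $k=\infty$ implies (a), because a nonsingular variety is exhausted by compact smooth submanifolds with boundary.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
Suppose that $Y$ is covered by Zariski open sets $U_i$ with open sprays $s_i$. We may assume that the cover is finite. By \cite[Lemma 6.4]{BK}, there are $\varphi_i\in\Reg(Y)$ with zero sets $Y\setminus U_i$ such that $s_i(y,\varphi_i(y)v)$ extends to a spray on $Y$. Compose these sprays, using independent parameters. Setting all but the $i$th parameter equal to zero shows that the composite is open at the points of $U_i$. So $Y$ has an open spray.

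Under either hypothesis, Proposition \ref{open} or \ref{bracket} now gives a spray for which every point of $Y$ is mobile. If $f:K\to Y$ is homotopic to $f_0|_K$ relative to $K\cap A$, then $f_0|_K\st f$ rel $K\cap A$ by Lemma \ref{frag}. Approximate the controls uniformly on $K$ by regular maps on $X$ vanishing on $A$. As $\sigma=s$ is regular, this proves the $\C^0$-AIP.

For the last assertion, apply the $\C^0$-AIP with $X=Y\times\R$, $A=Y\times\{0\}$ and $f_0(y,t)=y$. This gives condition (b) of Theorem \ref{main}, with $g(\cdot,0)=\mathrm{id}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ideal}]
A variety with the AP has solving pairs over all compact sets, by Theorem \ref{main} and Proposition \ref{uniform}. So Theorem \ref{param} gives (1) and the forward implication in (2).

For the converse, let $X$ and $A$ be nonsingular, let $I$ be the ideal of $A$, and take $k=\infty$. A smooth function on $X$ vanishing on $A$ lies in $I\,\C^\infty(X)$. Hence any smooth map homotopic to $f_0$ relative to $A$ restricts to an element of $\C_I$, for every admissible $K$. The density of $\Reg_I$ gives the AIP, and $Y$ is malleable by \cite[Theorem 1.6]{BK}.
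\end{proof}

\section{Maps defined on noncompact varieties}\label{s6}

In this section $X$ is noncompact, and nonsingular if $k>0$. For some $r>0$, the function $|x|$ on $X$ is a trivial fibration over $(r,\infty)$. This holds topologically by Hardt's theorem. It holds smoothly for nonsingular $X$, because $|x|^2$ is proper and has finitely many critical values.

For $j\ge1$, put $K_j=\{x\in X:|x|\le r+j\}$. Let $\|\cdot\|_j$ be a $\C^{\min(j,k)}$ norm on $K_j$, chosen to increase with $j$. These seminorms define the topology of $\C^k(X,Y)$, and we give $\Reg(X,Y)$ the induced topology.

\begin{lemma}\label{follow}
Assume that $Y$ has a solving pair $(s,\xi)$ over $Y$. Let $P$ be metrizable, and let $\Gamma:P\times[0,1]\to\C^k(X,Y)$ be continuous, with $\Gamma(p,0)$ regular for all $p$. Given $j$ and a continuous $\e:P\to(0,\infty)$, there is a continuous map $\Gamma':P\times[0,1]\to\Reg(X,Y)$ with
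\[
\Gamma'(p,0)=\Gamma(p,0),\qquad \|\Gamma'(p,t)-\Gamma(p,t)\|_j<\e(p).
\]
\end{lemma}
\begin{proof}
Let $W$ be the domain of $\xi$, and put $\tau(y)=\xi(y,y)$. Let $T$ be the homotopy of Lemma \ref{linear} for $\Reg(X,\R^n)\subset\C^k(X,\R^n)$. Let $\kappa$ be a smooth function on $\R^l$, equal to $1$ on $K_j$ and supported in $\{|x|<r+j+1\}$. Choose a continuous $h:P\to(0,1]$ such that $(\Gamma(p,t),\Gamma(p,t'))(K_{j+1})\subset W$ whenever $|t-t'|\le h(p)$.

For $(p,t,\delta)\in P\times[0,1]^2$, put $t_i=\min(t,ih(p))$ and $F_i=\Gamma(p,t_i)$. Define
\begin{gather*}
\eta_i=\kappa\cdot\bigl(\xi(F_{i-1},F_i)-\tau(F_{i-1})\bigr)\in\C^k(X,\R^n),\\
g_0=F_0,\qquad g_i=s\bigl(g_{i-1},\,T(\tau(g_{i-1})+\eta_i,\,(t_i-t_{i-1})\delta)\bigr).
\end{gather*}
If $t_i=t_{i-1}$, then $g_i=g_{i-1}$. So the sequence stabilizes, locally uniformly in $p$, to a map $g(p,t,\delta)$ which depends continuously on $(p,t,\delta)$. This map is regular for $\delta>0$, and it equals $\Gamma(p,0)$ for $t=0$. For $\delta=0$, induction gives $g_i=F_i$ on $K_j$, so $g(p,t,0)=\Gamma(p,t)$ on $K_j$. Take $\Gamma'(p,t)=g(p,t,\delta(p))$ with a sufficiently small continuous $\delta>0$.
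\end{proof}

\begin{proof}[Proof of Theorem \ref{global}]
For compact $X$, use Theorem \ref{main}(e) with $K=X$. Otherwise $Y$ is compact or malleable, so it has a solving pair over $Y$. Let $M\subset\C^k(X,Y)$ be the space of maps homotopic to regular maps. We verify the hypothesis of Lemma \ref{local} for $\Reg(X,Y)\subset M$.

Reparametrizing the coordinate $|x|$ in the trivialization gives homotopies $D^j_t:X\to X$, smooth if $k>0$, with
\[
D^j_0=\mathrm{id},\qquad D^j_t|_{K_j}=\mathrm{id},\qquad D^j_1(X)\subset K_{j+1}.
\]
If $g$ is close to $f$ on $K_{j+1}$, let $\Gamma_j(g,f)$ be the path from $g$ to $f$ in $\C^k(X,Y)$ obtained by concatenating
\[
g\circ D^j_t,\qquad \rho\circ((1-t)g+tf)\circ D^j_1,\qquad f\circ D^j_{1-t}.
\]
On $K_j$, each map of this path has the form $\rho\circ((1-t)g+tf)$. Hence there are continuous functions $\e_j:M\to(0,1/j]$ with the following property. If $\|g-f\|_{j+1}<\e_j(f)$, then $\Gamma_j(g,f)$ is defined and stays within $1/j$ of $f$ in the seminorm $\|\cdot\|_j$.

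Fix a point of $M$. By Theorem \ref{main}(e), there are an open neighborhood $U$ of it and a regular map $g$ such that $\|g-f\|_2<\e_1(f)$ for all $f\in U$. Starting from $G_1(f)=g$, we construct continuous maps $G_j:U\to\Reg(X,Y)$ with
\[
\|G_j(f)-f\|_{j+1}<\e_j(f).
\]
Given $G_j$, apply Lemma \ref{follow} to the family of paths $\Gamma_j(G_j(f),f)$, with the seminorm $\|\cdot\|_{j+2}$ and the function $\e_{j+1}$. We obtain a continuous family of paths $\Gamma'_j(f)$ in $\Reg(X,Y)$ starting at $G_j(f)$. Let $G_{j+1}(f)$ be the endpoint. It satisfies the required estimate, and the whole path $\Gamma'_j(f)$ lies within $2/j$ of $f$ in $\|\cdot\|_j$.

Let $\Lambda(f,\delta)$ run through $\Gamma'_j(f)$ as $\delta$ decreases from $1/j$ to $1/(j+1)$, and put $\Lambda(f,0)=f$. The last estimate shows that $\Lambda$ is continuous on $U\times[0,1]$. By Lemma \ref{local}, $\Reg(X,Y)$ is homotopy dense in $M$.

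Finally, if $H$ is a homotopy expressing homotopy density, then $H(\cdot,1)$ is a homotopy inverse of the inclusion.
\end{proof}

\end{document}
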